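\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\md}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\pFq}[5]{{}_{#1}F_{#2}\left[\genfrac{}{}{0pt}{}{#3}{#4}\middle|#5\right]}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\case}[1]{\medskip\noindent\emph{#1.}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Supercongruences and critical $L$-values\\ for all fifteen sporadic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Osburn and Straub linked each of Zagier's six sporadic sequences to a newform of weight 3, through a congruence modulo $p$ and through the value of an interpolation at $-1/2$. They asked whether the other nine sporadic sequences lead in the same way to critical $L$-values in weight 4. We show that they do. A single interpolation, defined from the generating function, gives an explicit critical $L$-value for all fifteen sequences. We also extend the congruences to all fifteen sequences and, by shifting the recurrence, lift them to the optimal modulus $p^{k-1}$, where $k$ is the weight. Finally, we settle the corresponding question of Osburn and Straub for a cellular integral attached to a form of weight 6.
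\end{abstract}

\section{Introduction}

The Ap\'ery numbers for $\zeta(3)$ are the values at $x=0,1,2,\ldots$ of the entire function
\begin{equation*}
A(x)=\sum_{k\geq0}\binom{x}{k}^2\binom{x+k}{k}^2 .
\end{equation*}
Write $q=e^{2\pi i\tau}$ and $\eta_d=\eta(d\tau)$, where $\eta$ is Dedekind's function. If $f=\sum\gamma_nq^n$ is a cusp form of weight $k$, then $L(f,s)$ denotes the continuation of $\sum\gamma_nn^{-s}$, and the values at $s=1,\ldots,k-1$ are called \emph{critical}. The weight 4 newform $f_8=\eta_2^4\eta_4^4$ governs $A(x)$ at $x=-1/2$ in two senses. Zagier \cite{zagier-de} (see also \cite{rwz}) proved that
\begin{equation}\label{eq:zagier}
A(-\tfrac12)=\sum_{k\geq0}\binom{-1/2}{k}^4=\frac{16}{\pi^2}L(f_8,2),
\end{equation}
while the coefficients of $f_8$ at odd primes satisfy
\begin{equation}\label{eq:AO}
A(\tfrac{p-1}{2})\equiv\gamma_p\pmod{p^2}.
\end{equation}
The latter is due to Beukers \cite{beukers} modulo $p$ and to Ahlgren and Ono \cite{ao} in full.

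The Ap\'ery numbers belong to a list of fifteen sporadic integer solutions of three-term recurrences. Six of these, found by Zagier \cite{zagier4}, come from differential equations of order two. The other nine, found by Almkvist and Zudilin \cite{az} and Cooper \cite{cooper}, come from equations of order three. Osburn and Straub \cite{os} obtained analogues of \eqref{eq:zagier} in weight 3 for the first six. Their interpolations depend on a choice of binomial sum, and one of them has a pole at $-1/2$. The analogues of \eqref{eq:AO} for these six sequences hold modulo $p$ by \cite{sb}, \cite{os} and \cite{kazalicki}. The first problem posed in \cite[Section~4]{os} is whether each of the other nine sequences has an interpolation related to a critical $L$-value in weight 4.

In Section~\ref{sec:sporadic} we solve this problem and extend both main results of \cite[Section~2]{os} to the whole list. We interpolate all fifteen sequences by one Mellin transform and show that the value at $-1/2$ is always an explicit critical $L$-value. On the $p$-adic side, we show that starting the recurrence at $-p/2$, instead of at $0$, produces at $-1/2$ the $p$th Fourier coefficient of the same newform modulo $p^2$ in weight 3 and modulo $p^3$ in weight 4. From this we deduce a version of \eqref{eq:AO} modulo $p^2$ for every sporadic sequence.

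Section~\ref{sec:cellular} answers another question from \cite{os}, which concerns the leading coefficients of one of Brown's cellular integrals and the form $\eta_2^{12}$. Section~\ref{sec:outlook} lists some problems that remain.

\section{The fifteen sporadic sequences}\label{sec:sporadic}

\subsection{The supercongruences and $L$-value evaluations}

The recurrences in question are
\begin{equation}\label{eq:rec}
(x+1)^rU(x+1)=P(x)U(x)-Q(x)U(x-1),
\end{equation}
where either
\begin{align*}
r&=2, & P(x)&=ax^2+ax+b, & Q(x)&=cx^2,\qquad\text{or}\\
r&=3, & P(x)&=(2x+1)(ax^2+ax+b), & Q(x)&=x(cx^2+d).
\end{align*}
For each label $*$ in Table~\ref{tbl:main}, the sporadic sequence $C_*(n)$ is the solution with $U(-1)=0$ and $U(0)=1$. Its terms are integers. Sequence $(\gamma)$ consists of the Ap\'ery numbers.

The table also lists a newform $f_*=\sum\gamma_{n,*}q^n$ of weight $r+1$. For $r=2$ these are the forms of \cite{os}. For $r=3$ we use the following newforms $f_M\in S_4(\Gamma_0(M))$:
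\begin{align*}
f_8&=q-4q^3-2q^5+24q^7-11q^9+\cdots, & f_{12}&=q+3q^3-18q^5+8q^7+9q^9+\cdots,\\
f_{20}&=q+4q^3+5q^5-16q^7-11q^9+\cdots, & f_{24}&=q+3q^3+14q^5-24q^7+9q^9+\cdots,\\
f_{32}&=q-8q^3-10q^5-16q^7+37q^9+\cdots.
\end{align*}
We write $\chi_D=(\frac{D}{\cdot})$ and denote by $f^\chi$ the twist of $f$ by $\chi=\chi_{-4}$. The five forms above involve only odd powers of $q$, so twisting twice returns the original form.

\begin{table}[ht]
\begin{equation*}
\def\arraystretch{1.25}
\begin{array}[t]{|c|l|l|r|}
\hline
* & (a,b,c) & f_* & \alpha_*\\ \hline
\bs A & (7,2,-8) & \eta_4^5\eta_8^5/(\eta_2^2\eta_{16}^2) & 8\\
\bs B & (9,3,27) & \eta_4^6 & 8\\
\bs C & (10,3,9) & \eta_2^3\eta_6^3 & 12\\
\bs D & (11,3,-1) & \eta_4^6 & 16\\
\bs E & (12,4,32) & \eta_1^2\eta_2\eta_4\eta_8^2 & 12\\
\bs F & (17,6,72) & q-2q^2+3q^3+\cdots & 6\\
 & & \text{(level 24)} & \\ \hline
\end{array}
\qquad
\begin{array}[t]{|c|l|l|r|}
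\hline
* & (a,b,c,d) & f_* & \alpha_*\\ \hline
(\alpha) & (10,4,64,0) & f_8^\chi & 8\\
(\gamma) & (17,5,1,0) & f_8 & 8\\
(\delta) & (7,3,81,0) & f_{24}^\chi & 2\\
(\epsilon) & (12,4,16,0) & f_{32} & 2\\
(\zeta) & (9,3,-27,0) & f_{12} & -2\\
(\eta) & (11,5,125,0) & f_{20}^\chi & 2\\
s_7 & (13,4,-27,3) & f_8^\chi & 16\\
s_{10} & (6,2,-64,4) & f_8 & 4\\
s_{18} & (14,6,192,-12) & f_{24} & 1\\ \hline
\end{array}
\end{equation*}
\caption{\label{tbl:main}The sporadic sequences with $r=2$ (left) and $r=3$ (right), and their newforms}
\end{table}

Put $C_*(n;\ve)=U(n+\ve)$, where $U$ is the solution of \eqref{eq:rec} with $U(\ve-1)=0$ and $U(\ve)=1$. This is the deformation that occurs in the Frobenius method. For $n<p$ it is a rational function in $\mathbb Z_{(p)}[[\ve]]$ with constant term $C_*(n)$. Set $\kappa_*=1,16,48$ for $s_7,s_{10},s_{18}$, respectively, and $\kappa_*=c$ for the other twelve sequences. We begin with the congruences.

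\begin{theorem}\label{thm:mod}
Let $*$ be any of the fifteen labels and let $p\geq5$ be a prime. Then
\begin{equation}\label{eq:mod1}
C_*(\tfrac{p-1}{2};-\tfrac p2)\equiv\gamma_{p,*}\pmod{p^r},
\end{equation}
except that the modulus is $p^2$ for $(*,p)=(s_7,7)$ and $(s_{10},5)$. Moreover, if $r=3$, or if $r=2$ and $p\nmid\gamma_{p,*}$, then
\begin{equation}\label{eq:mod2}
C_*(\tfrac{p-1}{2})\equiv\frac{\kappa_*^{p-1}+3}{4}\,\gamma_{p,*}\pmod{p^2}.
\end{equation}
\end{theorem}

For $r=2$, reducing \eqref{eq:mod1} modulo $p$ gives the congruences of \cite{sb}, \cite{os} and \cite{kazalicki}. The exponent $r$ cannot be increased for any of the fifteen sequences: the difference of the two sides has valuation exactly $r$ at $p=7$ for $(\eta)$ and $s_{10}$, and at $p=5$ for the others. For instance, $C_{s_{18}}(2;-\frac52)=14+106\cdot5^3$. The restriction in \eqref{eq:mod2} is also needed, since $C_{\bs A}(2)=10$ and $\gamma_{5,\bs A}=0$.

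Some cases were known. Chen \cite{chen} recently obtained \eqref{eq:mod1} for $(\gamma)$, in the course of a new proof of Kilbourn's supercongruence \cite{kilbourn}. Congruence \eqref{eq:mod2} is \eqref{eq:AO} for $(\gamma)$ and is proved in \cite{ahlgren} for $\bs D$. Congruences of the shape \eqref{eq:mod2} for $r=2$ go back to conjectures of Z.-H.~Sun, and the one for $\bs E$ \cite{sun17} has just been proved by Li and Sun \cite{lisun}.

To define the interpolation, let $F(z)=\sum_{n\geq0}C_*(n)z^n$. It is annihilated by
\begin{equation*}
\mathcal L=\theta^r-zP(\theta)+z^2Q(\theta+1),\qquad\theta=z\frac{\md}{\md z},
\end{equation*}
whose leading coefficient is $\Delta(z)=1-(r-1)az+cz^2$. The nonreal zeros of $\Delta$ have positive real part, so $F$ continues to the quadrant $\Re z<0<\Im z$. The local exponents of $\mathcal L$ show that $F$ has at most logarithmic singularities on the negative axis and is $O(|z|^{-2/3})$ at infinity. We may therefore set
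\begin{equation}\label{eq:interpol}
C_*(x)=-\frac{\sin\pi x}{\pi}\int_0^\infty t^{-x-1}\,\Re F(-t+i0)\,\md t,\qquad-\tfrac23<\Re x<0.
\end{equation}
As explained in Section~\ref{sec:interpol}, this function extends holomorphically to $\Re x>-2/3$, takes the value $C_*(n)$ at each integer $n\geq0$, and satisfies \eqref{eq:rec}.

\begin{theorem}\label{thm:L}
Let $*$ be any of the fifteen labels, and let $f_*$ and $\alpha_*$ be as in Table~\ref{tbl:main}. Then
\begin{equation}\label{eq:L}
C_*(-\tfrac12)=\frac{\alpha_*}{\pi^2}L(f_*,2)\quad\text{if }r=2,\qquad\qquad
C_*(-\tfrac12)=\frac{\alpha_*}{\pi}L(f_*^\chi,1)\quad\text{if }r=3.
\end{equation}
\end{theorem}

For $\bs A$, $\bs B$, $\bs C$, $\bs D$, $\bs F$ these are the values found in \cite{os}, and $\bs E$ is no longer exceptional. The twist in weight 4 cannot be avoided; see Remark~\ref{rk:twist}.

Mellin transforms such as \eqref{eq:interpol} are the motivic gamma functions studied by Golyshev and Zagier \cite{gz} and by Bloch and Vlasenko \cite{bv}. Periods of $f_8$ were already known to occur at half-integers for the recurrences $(\gamma)$ and $(\alpha)$ \cite{gz}, \cite{cz}. Our value for $(\alpha)$ also follows from \cite{bsw} and \cite{rwz}, and the one for $s_{10}$ will be reduced to \eqref{eq:zagier}. We know of no earlier evaluation for $(\delta)$, $(\epsilon)$, $(\zeta)$, $(\eta)$, $s_7$ or $s_{18}$.

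\subsection{Proof of Theorem \ref{thm:mod}}\label{sec:mod}

We drop the label when it is clear, and write $\partial=q\,\md/\md q$. Every sporadic sequence has a modular parametrization \cite{zagier4}, \cite{cc}, \cite{cooper}, \cite{cooper4}. That is, there is a modular function $z\in q+q^2\mathbb Z[[q]]$ such that $y=F(z)$ is a holomorphic modular form of weight $r-1$, the functions $y,\tau y,\ldots,\tau^{r-1}y$ span the kernel of $\mathcal L$, and
\begin{equation}\label{eq:wronskian}
(\partial\log z)^{r-1}=y^2\Delta(z).
\end{equation}
We define
\begin{equation*}
g=z^{1/2}y\,\partial\log z=\sum_{n\text{ odd}}b_nq^{n/2},\qquad G(\tau)=g(2\tau).
\end{equation*}
Table~\ref{tbl:param} recalls eight of these parametrizations. A dagger means that the row describes the sequence $(-1)^nC(n)$, so that it displays $-z(\tau+\frac12)$, $y(\tau+\frac12)$ and $G^\chi$ in place of $z$, $y$ and $G$.

\begin{table}[ht]
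\begin{equation*}
\def\arraystretch{1.6}
\begin{array}{|l|r|l|l|l|}
\hline
* & N & z & y & G\\ \hline
(\alpha)^\dagger & 6 & \bigl(\frac{\eta_2\eta_6}{\eta_1\eta_3}\bigr)^6 & \eta_1\eta_2\eta_3\eta_6\,z^{-1/2} & f_8(\tau)+9f_8(3\tau)\\
(\gamma) & 6 & \bigl(\frac{\eta_1\eta_6}{\eta_2\eta_3}\bigr)^{12} & \eta_1\eta_2\eta_3\eta_6\,z^{-1/2} & f_8(\tau)-9f_8(3\tau)\\
(\delta)^\dagger & 6 & \bigl(\frac{\eta_3\eta_6}{\eta_1\eta_2}\bigr)^4 & \eta_1\eta_2\eta_3\eta_6\,z^{-1/2} & f_{24}(\tau)\\
(\epsilon) & 8 & \bigl(\frac{\eta_1\eta_8}{\eta_2\eta_4}\bigr)^8 & \eta_2^2\eta_4^2\,z^{-1/2} & f_{32}(\tau)\\
(\zeta) & 9 & \bigl(\frac{\eta_1\eta_9}{\eta_3^2}\bigr)^6 & \eta_3^4\,z^{-1/2} & f_{12}(\tau)-9f_{12}(3\tau)\\
(\eta)^\dagger & 5 & \bigl(\frac{\eta_5}{\eta_1}\bigr)^6 & \eta_1^2\eta_5^2\,z^{-1/2} & f_{20}(\tau)\\
s_{10} & 10 & \frac{v}{(1+4v)^2},\ \ v=\bigl(\frac{\eta_2\eta_{10}}{\eta_1\eta_5}\bigr)^4 & \eta_1\eta_2\eta_5\eta_{10}\,z^{-3/4} & f_8(\tau)-25f_8(5\tau)\\
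s_{18} & 18 & \frac{v}{(1+3v)^2},\ \ v=\bigl(\frac{\eta_1\eta_2\eta_9\eta_{18}}{\eta_3^2\eta_6^2}\bigr)^2 & \eta_3^2\eta_6^2\,z^{-3/4} & f_{24}(\tau)-9f_{24}(3\tau)\\[3pt] \hline
\end{array}
\end{equation*}
\caption{\label{tbl:param}Modular parametrizations of level $N$ and the resulting cusp forms}
\end{table}

\begin{lemma}\label{lem:G}
The form $G$ is as given in the last column of Table~\ref{tbl:param}.
\end{lemma}

\begin{proof}
We first check that both sides lie in $S_4(\Gamma_0(4N))$. In the first six rows, $(z^{1/2}y)(2\tau)$ is a cusp form of weight 2 and level $4N$, and $\partial\log z$ is an Eisenstein series of level $N$. In the last two rows, $v(2\tau)^{1/2}$ is an eta quotient on $\Gamma_0(4N)$, and $z$ vanishes at every cusp. A pole of $z$ has order $4j$ for some $j\geq1$, because $y$ is holomorphic, and $g$ has order $j-1\geq0$ there.

Direct expansion shows that the two sides agree through $q^9$, so their difference is $O(q^{11})$. For $4N=20,24,32$, a nonzero form of weight 4 has $12,16,16$ zeros, and there are $6,8,8$ cusps. Hence the difference is zero. For $4N=36,40,72$, there are $24,24,48$ zeros and $12,8,16$ cusps. In these cases both sides change sign under $\tau\mapsto\tau+\frac12$ and under the Fricke involution. Indeed, $\tau\mapsto-1/(N\tau)$ fixes $z^{1/2}$ and acts on $y$ by $-1$, while $f_8$, $f_{12}$, $f_{24}$ have Fricke eigenvalue $1$. The difference thus vanishes to order at least 11 at the four cusps $\infty,0,\frac12,\frac1{2N}$, and again it is zero.
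\end{proof}

The next lemma rests on the factorization of $\mathcal L$ through $\partial^r$. Chen \cite{chen} used it in this way for the Ap\'ery numbers, and Au \cite{au} has developed it into a modular form of creative telescoping.

\begin{lemma}\label{lem:coeff}
If $\ve\in p\mathbb Z_{(p)}$ and $0\leq n<p$, then
\begin{equation*}
C(n;\ve)\equiv[q^n]\,(z/q)^{-n-\ve}\,y\,\partial\log z\pmod{p^r}.
\end{equation*}
\end{lemma}

\begin{proof}
The operators $(y\,\partial\log z)\mathcal L$ and $\partial^r\circ y^{-1}$ have the same kernel and, by \eqref{eq:wronskian}, the same leading coefficient. They are therefore equal. Apply them to $z^{-x-1}$ and use
\begin{equation}\label{eq:sym}
P(-1-x)=(-1)^rP(x),\qquad Q(-x)=(-1)^rQ(x).
\end{equation}
The result is
\begin{equation*}
\bigl((x+1)^rz^{-x-1}-P(x)z^{-x}+Q(x)z^{1-x}\bigr)\,y\,\partial\log z=(-\partial)^r\bigl(z^{-x-1}/y\bigr).
\end{equation*}
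Take $x=n+\ve$ and compare coefficients of $q^{-\ve}$. The series $z^{-x-1}/y$ has $p$-integral coefficients, so on the right we get a multiple of $\ve^r$. Hence the coefficients in the lemma satisfy the recurrence for $C(n;\ve)$ modulo $p^r$. They equal $0$ and $1$ at $n=-1$ and $n=0$, and $n+1+\ve$ is a unit for $0\leq n\leq p-2$.
\end{proof}

For the rest of this subsection, let $m=(p-1)/2$, $\beta_k=(\frac12)_k/k!$, $H_n=\sum_{j\leq n}1/j$ and $H_n^{(2)}=\sum_{j\leq n}1/j^2$. Let $\widetilde C(n)$ be the solution of \eqref{eq:rec} for $x\geq1$ with $\widetilde C(0)=0$ and $\widetilde C(1)=1$. It is $p$-integral for $n<p$. We use the classical congruences $\binom{ip}{jp}\equiv\binom ij$ and $(-1)^m\binom{p-1}{m}\equiv4^{p-1}$ modulo $p^3$, the second of which is Morley's, as well as \cite{lehmer}
\begin{equation}\label{eq:lehmer}
2^{p-1}\equiv1-\tfrac p2H_m\equiv1-\tfrac p3H_{\lfloor p/4\rfloor},\qquad3^{p-1}\equiv1-\tfrac{2p}3H_{\lfloor p/3\rfloor}\pmod{p^2}.
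\end{equation}

\begin{proof}[Proof of \eqref{eq:mod1}]
Lemma~\ref{lem:coeff} gives $C(m;-\frac p2)\equiv b_p\pmod{p^r}$. By Lemma~\ref{lem:G}, this settles the eight sequences of Table~\ref{tbl:param}, including the exception $(s_{10},5)$. It also settles $\bs C$ and $\bs E$, for which $G=f_{\bs C}(\tau)$ and $G=f_{\bs E}(\tau)+2f_{\bs E}(2\tau)$ \cite[Section~2.2]{os}. For $\bs F$, the congruence $b_p\equiv\gamma_p\pmod{p^2}$ is contained in \cite[Proposition~2]{kazalicki}. Four sequences remain.

\case{Sequences $\bs A$ and $\bs D$}
The series $\sum_k\binom xk^3$ and $\sum_k\binom xk^2\binom{x+k}k$ satisfy \eqref{eq:rec} \cite[Section~2.4]{os}. At $x=n+\ve$, the terms with $k>n$ contribute $O(\ve^2)$. Both series agree with $C(n;\ve)$ modulo $\ve^2$ for $n=0,1$, hence for all $n$. It follows that
\begin{equation*}
C_{\bs A}(m;-\tfrac p2)\equiv\sum_{k=0}^m(-1)^k\beta_k^3,\qquad C_{\bs D}(m;-\tfrac p2)\equiv\sum_{k=0}^m\beta_k^3\pmod{p^2}.
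\end{equation*}
These sums are known to be congruent modulo $p^2$ to $\gamma_{p,\bs A}$ \cite{sun13}, \cite{klmsy} and to $\gamma_{p,\bs D}$ \cite{vanhamme}, \cite{ahlgren}.

\case{Sequence $\bs B$}
Here $\mathcal L$ is the pullback of a hypergeometric operator, since
\begin{equation*}
F(z)=\frac1{1-3z}\,\pFq21{\frac13,\frac23}{1}{\frac{-27z^3}{(1-3z)^3}}.
\end{equation*}
Comparing the Frobenius solutions of the two operators, we obtain
\begin{equation*}
\sum_{n\geq0}C(n;\ve)z^{n+\ve}\equiv\sum_{j\geq0}\frac{(-1)^j(1+\ve)_{3j}}{(1+\ve/3)_j^3}\,\frac{z^{3j+\ve}}{(1-3z)^{3j+1+\ve}}\pmod{\ve^2}.
\end{equation*}
Take the coefficient with $n=m$ and put $\ve=-p/2$. Since $(1-\frac p6)_j^2\equiv j!\,(1-\frac p3)_j$ and $(1-\frac p2)_m/m!\equiv1-\frac p2H_m$ modulo $p^2$, we find that
\begin{equation*}
C(m;-\tfrac p2)\equiv3^m(1-\tfrac p2H_m)\,\pFq32{\frac{1-p}6,\frac{3-p}6,\frac{5-p}6}{1-\frac p6,1-\frac p3}{1}\pmod{p^2}.
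\end{equation*}
As observed in \cite{os}, Watson's theorem evaluates this ${}_3F_2$ as the square of
\begin{equation}\label{eq:watson}
\frac{\Gamma(\frac12)\Gamma(1-\frac p6)}{\Gamma(\frac{7-p}{12})\Gamma(\frac{11-p}{12})}.
\end{equation}
If $p\equiv3\pmod4$, then \eqref{eq:watson} and $\gamma_p$ both vanish.

Let $p\equiv1\pmod4$ and $\nu=\lfloor p/12\rfloor$. Then \eqref{eq:watson} equals $(\frac12-\nu)_\nu/(1-\frac p6)_\nu$, in which every factor is a $p$-adic unit. So, up to sign, we may replace $\Gamma$ by Morita's function $\Gamma_p$. We have $\Gamma_p(\frac12)^2=-1$, and the triplication formula \cite[Chapter~7]{robert} gives
\begin{equation*}
\Gamma_p(\tfrac{3-p}{12})^2\,\Gamma_p(\tfrac{7-p}{12})^2\,\Gamma_p(\tfrac{11-p}{12})^2=3^m\,\Gamma_p(\tfrac{3-p}4)^2.
\end{equation*}
Moreover, $\Gamma_p(\frac14)\Gamma_p(\frac34)=\pm1$, and $\psi_p=\Gamma_p'/\Gamma_p$ satisfies $\psi_p(\frac14)=\psi_p(\frac34)\equiv\psi_p(1)+H_{m/2}\pmod p$. Expanding to first order, we get
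\begin{align*}
C(m;-\tfrac p2)&\equiv-(1-\tfrac p2H_m)\frac{\Gamma_p(1-\frac p6)^2\,\Gamma_p(\frac14-\frac p{12})^2}{\Gamma_p(\frac34-\frac p4)^2}\\
&\equiv-\Gamma_p(\tfrac14)^4\bigl(1-\tfrac p2H_m+\tfrac p3H_{m/2}\bigr)\pmod{p^2}.
\end{align*}
The last factor is congruent to $1$ by \eqref{eq:lehmer}, and $-\Gamma_p(\frac14)^4\equiv\gamma_p\pmod{p^2}$ \cite{vanhamme}.

\case{Sequence $s_7$}
In this case $g$ is not a modular form, and we argue hypergeometrically. Let
\begin{align*}
t(x,k)&=e^{\pi i(x-k)}\binom{3x+1}{x-k}\binom{x+k}{k}^3,\\
S(x,k)&=(2k+x+1)\left(21x^2+\frac{57}2x+10-\frac{8(3x+2)(x+1)^3}{(x-k+1)(2x+k+2)}\right),
\end{align*}
where binomial coefficients are defined by gamma functions. Then
\begin{multline}\label{eq:cert}
(x+1)^3t(x+1,k)+Q(x)t(x-1,k+1)\\
=\bigl(\tfrac12P(x)+S(x,k)\bigr)t(x,k)+\bigl(\tfrac12P(x)-S(x,k+1)\bigr)t(x,k+1).
\end{multline}
After division by $t(x,k)$ this is an identity of rational functions of $k$. It is checked by comparing the polar parts at $k=-1$, $x+1$, $-2x-2$, $-2x-3$ and the values at infinity. Define
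\begin{equation*}
T(n)=\binom{2\ve}{\ve}^{-3}\sum_{j=0}^nt(n+\ve,j+\ve)=\sum_{l=0}^n(-1)^l\binom{3n+1+3\ve}{l}\left(\frac{(1+2\ve)_{2n-l}}{(1+\ve)_n(1+\ve)_{n-l}}\right)^3.
\end{equation*}
Sum \eqref{eq:cert} with $x=n+\ve$ and $k=j+\ve$ over $j\geq-1$. The sum is finite, and for $n\geq1$ the boundary terms at $j=-1$ are $O(\ve^3)$. So $T(n)$ satisfies the recurrence for $C(n;\ve)$ modulo $\ve^3$ when $n\geq1$. Since $T(0)=1$ and $T(1)=C(1;\ve)-9\ve^2+O(\ve^3)$, we conclude that
\begin{equation}\label{eq:T}
T(n)\equiv C(n;\ve)-9\ve^2\widetilde C(n)\pmod{\ve^3}.
\end{equation}
In particular, we recover the known formula $C(n)=\sum_{j=0}^nt(n,j)$. For $n=m$ and $\ve=-p/2$,
\begin{equation*}
T(m)=4^{3(p-1)}\binom{p-1}{m}^{-3}\sum_{l=0}^m\beta_l^4\equiv\gamma_{p,s_7}\pmod{p^3}.
\end{equation*}
Here we used Morley's congruence and Kilbourn's theorem \cite{kilbourn} that $\sum_{l\leq m}\beta_l^4$ is congruent to the $p$th coefficient of $f_8$ modulo $p^3$.

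By \eqref{eq:T}, it remains to show that $p\mid\widetilde C(m)$ when $p\neq7$. Consider the rational function
\begin{equation}\label{eq:R}
R_n(k)=\frac{(3n+1)!}{n!^3}\frac{(k+1)_n^3}{(k-n)_{3n+2}}=\sum_{j=0}^nt(n,j)\left(\frac1{k-j}-\frac1{k+n+1+j}\right).
\end{equation}
The quotient $t(n,k)/R_n(k)$ is independent of $n$ and has period 1 in $k$. Hence $R_n(k)$ also satisfies \eqref{eq:cert}. For $n\geq1$ it has a double zero at $k=-1$, and it is $O(k^{-2})$ at infinity. Therefore
\begin{equation*}
\sum_{l\geq0}R_n(l+u)=\sum_{j=0}^nt(n,j)\sum_{l=-j}^{n+j}\frac1{l+u}
\end{equation*}
satisfies \eqref{eq:rec} for $n\geq1$ up to $O(u^2)$. Taking the coefficient of $u$ and evaluating at $n=0,1$, we get
\begin{equation*}
14\,\widetilde C(n)=\sum_{j=0}^nt(n,j)\bigl(H_j^{(2)}+H_{n+j}^{(2)}\bigr).
\end{equation*}
Modulo $p$ we have $t(m,j)\equiv(-1)^m\binom mj^4$ and $H_{m+j}^{(2)}\equiv-H_{m-j}^{(2)}$. So for $n=m$ the terms $j$ and $m-j$ cancel, as required.
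\end{proof}

\begin{proof}[Proof of \eqref{eq:mod2}]
For $(\eta)$ and $p=5$ the claim reads $35\equiv15/4\pmod{25}$, which is true. In all other cases $p\nmid\kappa$. The idea is to compare $C(m)$ with $C(m;-p)$ by reflecting the recurrence. Put
\begin{equation*}
\Pi_n=\prod_{j=1}^n\frac{Q(j)}{j^r},\qquad\xi=C(p-1;-p),\qquad\mu=\frac{\Pi_m}{\xi}.
\end{equation*}
By \eqref{eq:sym}, the sequence $V(n)=\Pi_nC(p-1-n;-p)$ satisfies \eqref{eq:rec} for $1\leq n\leq p-1$. Consequently $(n+1)^r\bigl(C(n)V(n+1)-C(n+1)V(n)\bigr)/\Pi_n$ is constant for $0\leq n\leq p-1$. At $n=p-1$ it equals $-p^rC(p)$. Comparing with $n=0$, we obtain
\begin{equation}\label{eq:reflect}
\Pi_n\,C(p-1-n;-p)=\xi\,C(n)-p^rC(p)\widetilde C(n),\qquad0\leq n\leq p-1.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\operatorname{ord}_p\xi\leq r-2,\qquad\mu\equiv\pm\Bigl(\frac\kappa p\Bigr)\kappa^m\equiv\pm\frac{\kappa^{p-1}+1}2\pmod{p^2},
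\end{equation}
and that the sign is $+$ when $r=3$.

Granting this, \eqref{eq:reflect} gives $\mu\,C(m;-p)\equiv C(m)\pmod{p^2}$. Expansion in $\ve$ and \eqref{eq:mod1} give $C(m)+C(m;-p)\equiv2C(m;-\frac p2)\equiv2\gamma_p\pmod{p^2}$. Together these yield
\begin{equation*}
(1+\mu)\,C(m)\equiv2\mu\gamma_p\pmod{p^2}.
\end{equation*}
The sign $-$ in \eqref{eq:claim} forces $p\mid\gamma_p$, and the sign $+$ gives \eqref{eq:mod2}. It remains to prove the claim. Let $h=y\,\partial z=\sum h_nq^n$. By Lemma~\ref{lem:coeff}, $\xi\equiv h_p\pmod{p^r}$.

\case{The twelve sequences with $Q(x)=cx^r$}
Here $\Pi_m=c^m$, and $h$ is the Eisenstein series familiar from the computation of Ap\'ery limits (see \cite{zagier4} for $r=2$). Write $E_d=\sum_{j,l\geq1}\psi(j)\psi'(l)\,l^rq^{djl}$, and let $\psi_0$ have period 5 with values $1,-2,2,-1,0$ at $1,\ldots,5$. Then $h(q)$ or $-h(-q)$ is as follows:
\begin{equation*}
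\begin{array}{lll|lll}
* & \psi,\psi' & & * & \psi,\psi' & \\ \hline
\bs A & 1,\chi_{-3} & E_1-E_2 & (\alpha) & 1,1 & E_1-E_2-9E_3+9E_6\\
\bs B & \chi_{-3},1 & E_1 & (\gamma) & 1,1 & E_1-28E_2+63E_3-36E_6\\
\bs C & \chi_{-3},1 & E_1-8E_2 & (\delta) & 1,1 & E_1-4E_2-E_3+4E_6\\
\bs D & 1,\psi_0 & E_1 & (\epsilon) & 1,1 & E_1-21E_2+84E_4-64E_8\\
\bs E & \chi_{-4},1 & E_1-8E_2 & (\zeta) & \chi_{-3},\chi_{-3} & E_1\\
\bs F & \chi_{-3},1 & E_1+E_2 & (\eta) & \chi_5,1 & E_1
\end{array}
\end{equation*}
Each entry is an identity between holomorphic forms of weight at most 4, with character, on a group of index at most 12. So it suffices to compare coefficients through $q^4$. We read off $\xi\equiv\psi(p)=\pm1\pmod{p^2}$, and $\psi(p)=(\frac cp)$ when $r=3$. This proves the claim for these sequences.

\case{Cooper's three sequences}
We first show that $p\mid\widetilde C(p-1)$. The generating function $\widetilde F$ of $\widetilde C(n)$ satisfies $\mathcal L\widetilde F=z$. By the factorization in the proof of Lemma~\ref{lem:coeff}, $\widetilde F=y\sum h_nn^{-3}q^n$. Since $(z/q)^{-p}\equiv1+O(q^p)\pmod p$,
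\begin{equation*}
\widetilde C(p-1)=\operatorname*{res}_{z=0}z^{-p}\widetilde F\,\md z\equiv\sum_{n=1}^{p-1}\frac{h_nh_{p-n}}{n^3}\equiv0\pmod p.
\end{equation*}
Now \eqref{eq:reflect} with $n=p-1$ becomes $\xi\,C(p-1)\equiv\Pi_{p-1}\pmod{p^4}$. With $\omega=(\frac{-3}p)$, we have the following values, the last three columns being taken modulo $p^2$:
\begin{equation*}
\def\arraystretch{1.7}
\begin{array}{l|llll}
* & \Pi_n & \Pi_m/p & \Pi_{p-1}/p^2 & C(p-1)/p\\ \hline
s_7 & (-1)^n\frac{(3n+1)!}{n!^3} & 1 & \frac2{3p-1} & \frac2{3p-1}\\
s_{10} & (-1)^n\frac{(4n+1)!}{(2n)!\,n!^2} & 16^m & \frac3{4p-1} & \frac3{4p-1}\\
s_{18} & 3^n\frac{(4n+1)!}{(2n)!\,n!^2} & (-48)^m & \frac{3^p}{4p-1} & \frac{\omega\,3^p}{4p-1}
\end{array}
\end{equation*}
They show that $\xi\equiv p,\ p,\ \omega p\pmod{p^3}$, respectively, and the claim follows.

The entries for $\Pi_m$ and $\Pi_{p-1}$ are immediate from the classical congruences recalled above, so only the last column needs proof. For $s_7$, the terms $t(p-1,j)$ with $j\geq1$ are divisible by $p^3$, which leaves $\binom{3p-2}{p-1}$. For $s_{10}$, we have $C(p-1)=\sum_k\binom{p-1}k^4\equiv\binom{4p-2}{p-1}\pmod{p^4}$ by \cite{cg}. For $s_{18}$, we use the formula \cite{cooper}
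\begin{equation*}
C(n)=\sum_{k\leq n/3}w_k\left[\binom{2n-3k}n+\binom{2n-3k-1}n\right],\qquad w_k=(-1)^k\binom nk\binom{2k}k\binom{2n-2k}{n-k}.
\end{equation*}
For $n=p-1$ this is the sum of $w_{\lfloor l/3\rfloor}\binom{2p-1-l}{p-1}$ over $1\leq l\leq p$ with $3\nmid l$. Put $K=\lfloor p/3\rfloor$. From $w_{k+1}/w_k=(1-\frac p{k+1})^2\frac{2k+1}{2k+3-2p}$ we get
\begin{equation*}
w_k\equiv-p\,\frac{1+p(2H_{2k}-3H_k)}{2k+1-2p}\pmod{p^3},\qquad0\leq k\leq K.
\end{equation*}
Since $3(2K+1)=2p+\omega$ and $H_{2K}\equiv H_K+\frac32(1-\omega)\pmod p$, the term $l=p$ is congruent to $-3\omega p\bigl(1+p(3+\omega-H_K)\bigr)$. For $l<p$ we have $\binom{2p-1-l}{p-1}\equiv-p/l\pmod{p^2}$. So these terms contribute $p^2$ times
\begin{equation*}
\sum_{l<p,\ 3\nmid l}\frac1{l(2\lfloor l/3\rfloor+1)}=\sum_{l<p}\chi_{-3}(l)\left(\frac3l-\frac2{2\lfloor l/3\rfloor+1}\right)\equiv-\omega H_K+3(1-\omega)\pmod p.
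\end{equation*}
(Use $l\mapsto p-l$ in the first part of the sum; the second part telescopes.) The total is $-3\omega p(1+4p-\frac23pH_K)$ modulo $p^3$. By \eqref{eq:lehmer}, this is the stated value.
\end{proof}

\subsection{Proof of Theorem \ref{thm:L}}\label{sec:L}

We have to evaluate
\begin{equation}\label{eq:half}
C(-\tfrac12)=\frac1\pi\Re\int_0^\infty t^{-1/2}F(-t+i0)\,\md t.
\end{equation}
For seven sequences we do so by means of Table~\ref{tbl:param}. For several of the others we use the following lemma.

\begin{lemma}\label{lem:moment}
Suppose that, for all $n\geq0$,
\begin{equation*}
C(n)=\int\Lambda_0^n\,\md\mu_0+(-1)^n\int\Lambda_1^n\,\md\mu_1,
\end{equation*}
where the $\mu_j$ are complex measures and the $\Lambda_j$ are bounded functions with $|\arg\Lambda_0|\leq\pi/2$ and $|\arg\Lambda_1|\leq\pi/6$. If $\Lambda_j^{-1/2}$ is $\mu_j$-integrable for $j=0,1$, then $C(-\frac12)=\int\Lambda_0^{-1/2}\,\md\mu_0$.
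\end{lemma}

\begin{proof}
By Cauchy's theorem, \eqref{eq:half} is the mean of the integrals $\frac1\pi\int t^{-1/2}F(-t)\,\md t$ along the two rays $\arg t=\pm\pi/4$. On these rays, analytic continuation gives
\begin{equation*}
F(-t)=\int\frac{\md\mu_0}{1+t\Lambda_0}+\int\frac{\md\mu_1}{1-t\Lambda_1}.
\end{equation*}
By Fubini's theorem the two integrals are $\int\Lambda_0^{-1/2}\md\mu_0\pm i\int\Lambda_1^{-1/2}\md\mu_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
For the sequences of Table~\ref{tbl:param}, the substitution $t=-z(\tau)$, with $\arg z=\pi$, turns $t^{-1/2}F(-t)\,\md t$ into $2\pi g\,\md\tau$. Put
\begin{equation*}
J=\int_{1/2}^{i\infty}g\,\md\tau=-\frac1\pi L(G^\chi,1).
\end{equation*}
By Lemma~\ref{lem:G}, $L(G^\chi,1)$ equals $L(f^\chi,1)$ for $(\delta)$, $(\epsilon)$, $(\eta)$, and it equals $4L(f^\chi,1)$ for $(\alpha)$, $(\gamma)$, $(\zeta)$, $s_{18}$.

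\case{Sequences $(\alpha)$, $(\gamma)$, $(\delta)$, $(\epsilon)$, $(\eta)$}
Here $\Delta$ has no negative zero. The function $z$ is negative on the line $\Re\tau=\frac12$ and has a pole at the cusp $\frac12$. Hence $C(-\frac12)=-2J$, which is \eqref{eq:L}.

\case{Sequences $(\zeta)$ and $s_{18}$}
Let $\Gamma_0(N)^+$ be the extension of $\Gamma_0(N)$ by all Atkin--Lehner involutions. For $(\zeta)$, $z$ is a Hauptmodul for $\Gamma_0(9)^+$. For $s_{18}$, $v$ is a Hauptmodul for $\Gamma_0(18)^+$. The involution $\tau\mapsto\frac{3\tau-1}{18\tau-3}$ exchanges the zeros and poles of $v$ and, by the transformation law of $\eta$, sends $v$ to $1/(9v)$. Thus $z$ is a Hauptmodul for the group obtained by adjoining this involution. In both cases $z$ maps half of a fundamental domain conformally onto the upper half-plane. This half is the hyperbolic quadrilateral with the following data, where $\rho$ is the pole of $z$:
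\begin{equation*}
\def\arraystretch{1.4}
\begin{array}{l|l|l}
* & \text{vertices} & \text{angles}\\ \hline
(\zeta) & i\infty,\ \ \frac i3,\ \ \rho=\frac13,\ \ \frac{3+i}6 & 0,\ \frac\pi2,\ 0,\ \frac\pi2\\
s_{18} & i\infty,\ \ \frac i{\sqrt{18}},\ \ \frac{1+i}6,\ \ \rho=\frac{3+i}6 & 0,\ \frac\pi2,\ \frac\pi2,\ \frac\pi4
\end{array}
\end{equation*}
For a polynomial $\phi$, write $I(\phi)=\int_\rho^{i\infty}\phi\,g\,\md\tau$. Then $C(-\frac12)=-2\Re I(1)$.

Let $\iota$ be the rotation through $\pi$ about a vertex in the upper half-plane. It preserves $z$, and hence also the weight 8 form $g^2=z(\partial\log z)^4/\Delta(z)$. So $g|_4\iota=\pm g$, according to the parity of the order of $g$ at the vertex. This order is 1 at the right angles and 0 at the angle $\pi/4$.

If $\iota$ is the rotation about a right-angled vertex on the circle $N|\tau|^2=1$, it follows that $(N\tau^2-1)g\,\md\tau$ is $\iota$-invariant. So is its primitive, since $\iota$ has a fixed point. Such rotations carry $\rho$ to $-\bar\rho$. For $(\zeta)$, rotate about $i/3$; for $s_{18}$, rotate about $(1+i)/6$ and then about $i/\sqrt{18}$. Since $g(-\bar\tau)=\overline{g(\tau)}$, we conclude that
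\begin{equation}\label{eq:rel1}
\Re I(N\tau^2-1)=0.
\end{equation}

Next let $\sigma=\tau-\frac12$, and let $\iota\colon\sigma\mapsto-1/(36\sigma)$ be the rotation about $(3+i)/6$. It sends $\rho$ to $1-\bar\rho$ and $i\infty$ to $\frac12$. With the upper sign for $s_{18}$ and the lower sign for $(\zeta)$,
\begin{equation*}
\iota^*(g\,\md\tau)=\pm36\sigma^2g\,\md\tau,\qquad\iota^*(\sigma g\,\md\tau)=\mp\sigma g\,\md\tau.
\end{equation*}
Also $\int_{1-\bar\rho}^{i\infty}\sigma^jg\,\md\tau=(-1)^j\,\overline{I(\sigma^j)}$, because $g(1-\bar\tau)=-\overline{g(\tau)}$. Therefore
\begin{equation*}
\pm36\,I(\sigma^2)=\overline{I(1)}-J,\qquad\Re I(\sigma)=0.
\end{equation*}
The second relation holds for $(\zeta)$ by the invariance of $\sigma g\,\md\tau$, and for $s_{18}$ because $\rho=1-\bar\rho$. Substituting $N\tau^2-1=N\sigma^2+N\sigma+\frac N4-1$ into \eqref{eq:rel1}, we obtain
\begin{equation*}
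\pm\frac N{36}\bigl(\Re I(1)-J\bigr)+\Bigl(\frac N4-1\Bigr)\Re I(1)=0.
\end{equation*}
Thus $\Re I(1)=-J/4$ for $(\zeta)$ and $\Re I(1)=J/8$ for $s_{18}$. This gives $\alpha_*=-2$ and $\alpha_*=1$.

\case{Sequence $s_7$}
For $0<\vartheta<\pi$, real $w_1,w_2,w_3$ with sum zero, and $j=0,1$, let
\begin{equation*}
\Lambda_j=\frac{\sin^3\vartheta}{\prod_{l=1}^3\sin\bigl(\frac{\vartheta+j\pi}3+iw_l\bigr)},\qquad
M_j(x)=\frac1{2\pi^3}\iiint\Lambda_j^{x+1}\,\frac{\md\vartheta\,\md w_1\,\md w_2}{\sin^2\vartheta}.
\end{equation*}
From $|\sin(\varphi+iw)|^2=\sin^2\varphi+\sinh^2w$ we see that $|\Lambda_j|\leq27$. We also see that at $x=-\frac12$ the integrand is dominated by the integrable function $|\sin\vartheta\prod_l\sinh w_l|^{-1/2}$. The argument of $\sin(\varphi+iw)$ is $\arctan(\cot\varphi\tanh w)$, an odd monotone function of $w$ bounded by $|\frac\pi2-\varphi|$. The $w_l$ of largest modulus has the opposite sign to the other two, so the sum of the three arguments obeys the same bound. Hence $|\arg\Lambda_0|\leq\pi/2$ and $|\arg\Lambda_1|\leq\pi/6$.

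Put $s=x+1\geq\frac12$, and recall the beta integrals
\begin{align*}
(2\sin\varphi)^{-s}&=\frac1{2\pi\Gamma(s)}\int_{\mathbb R}|\Gamma(\tfrac s2+iu)|^2e^{(\pi-2\varphi)u}\,\md u\qquad(0<\Re\varphi<\pi),\\
\int_0^\pi(2\sin\vartheta)^{3s-2}e^{(\pi-2\vartheta)u}\,\md\vartheta&=\frac{\pi\,\Gamma(3s-1)}{|\Gamma(\frac{3s}2+iu)|^2}.
\end{align*}
The integral over $w_1,w_2$ is a triple convolution, which we compute from the first formula. Integrating over $\vartheta$ with the second, we find that
\begin{equation*}
M_j(x)=\frac1{4\pi^3}\int_{\mathbb R}W_x(u)\cosh\bigl(2\pi(1-j)u\bigr)\,\md u,\qquad
W_x(u)=\frac{\Gamma(3s-1)}{\Gamma(s)^3}\,\frac{|\Gamma(\frac s2+iu)|^6}{|\Gamma(\frac{3s}2+iu)|^2}.
\end{equation*}
For integers $n\geq0$, the reflection formula gives
\begin{equation*}
W_n(u)\bigl(\cosh2\pi u+(-1)^n\bigr)=-2\pi^2R_n\bigl(-\tfrac{n+1}2+iu\bigr),
\end{equation*}
with $R_n$ as in \eqref{eq:R}. Closing the contour to the right, we obtain
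\begin{equation*}
M_0(n)+(-1)^nM_1(n)=\sum_{j=0}^nt(n,j)=C(n).
\end{equation*}
Lemma~\ref{lem:moment} now applies. Since $|\Gamma(\frac14+iu)\Gamma(\frac34+iu)|^2=2\pi^2/\cosh2\pi u$, it yields
\begin{equation*}
C(-\tfrac12)=M_0(-\tfrac12)=\frac1{2\pi^2}\int_{\mathbb R}\left|\frac{\Gamma(\frac14+iu)}{\Gamma(\frac34+iu)}\right|^4\md u=\frac8{\pi^3}\int_0^1K'(k)^2\,\md k.
\end{equation*}
Here $K'$ is the complementary complete elliptic integral, and the last step is Parseval's formula for the Mellin transform $\int_0^1k^{s-1}K'(k)\,\md k=\frac\pi4\Gamma(\frac s2)^2/\Gamma(\frac{s+1}2)^2$. Finally, substitute $k=\theta_4^2/\theta_3^2$ and $K'=\frac\pi2\theta_3^2$, where the $\theta_j$ are Jacobi's theta functions of nome $q$. As $\theta_2^4\theta_3^2\theta_4^2=16f_8$, this gives (compare \cite{rwz})
\begin{equation*}
\int_0^1K'(k)^2\,\md k=\frac{\pi^2}8\int_0^1\theta_2^4\theta_3^2\theta_4^2\,\frac{\md q}q=2\pi^2L(f_8,1).
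\end{equation*}
Thus $\alpha_*=16$.

\case{Sequences $\bs A$ and $s_{10}$}
These are $\sum_k\binom nk^l$ with $l=3$ and $l=4$. For $x\geq-\frac12$, the function $(1+e^{i\vartheta})^x$ lies in $L^{3/2}(-\pi,\pi)$ and has Fourier coefficients $\binom xk$. Its $l$-fold convolution is continuous, by Young's inequality. Evaluating at $0$, and writing $\Lambda=\prod_j2\cos(\vartheta_j/2)$, we get
\begin{equation*}
\sum_{k\geq0}\binom xk^l=\int_{\sum\vartheta_j=0}\Lambda^x+2\cos(\pi x)\int_{\sum\vartheta_j=2\pi}\Lambda^x,
\end{equation*}
where $|\vartheta_j|<\pi$ and the measure is $\md\vartheta_1\cdots\md\vartheta_{l-1}/(2\pi)^{l-1}$. By Lemma~\ref{lem:moment}, $C(-\frac12)=\sum_k\binom{-1/2}k^l$. For $l=3$ this is $8L(f_{\bs A},2)/\pi^2$ by \cite[Theorem~2.2]{os}. For $l=4$ we combine \eqref{eq:zagier} with
\begin{equation}\label{eq:twist8}
L(f_8^\chi,1)=\frac4\pi L(f_8,2).
\end{equation}
To prove \eqref{eq:twist8}, let $\phi(\tau)=f_8(\tau/2)$. Then $\phi(\tau+1)=-\phi(\tau)$ and $\phi(-\frac1{2\tau})=4\tau^4\phi(\tau)$, so that
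\begin{equation*}
\int_{1/2}^{i\infty}\phi\,\md\tau=2\int_{-1}^0\tau^2\phi\,\md\tau=-2\int_0^{i\infty}\bigl(\tau^2+(\tau-1)^2\bigr)\phi\,\md\tau.
\end{equation*}
Taking real parts gives \eqref{eq:twist8}.

\case{Sequence $\bs C$}
The number $C(n)$ is the $2n$th moment of the distance covered by a planar random walk with three unit steps. By Lemma~\ref{lem:moment}, $C(-\frac12)$ is the moment of order $-1$, which equals $3\,\Gamma(\frac13)^6/(2^{11/3}\pi^4)$ \cite{bsw}. Since $L(f_{\bs C},2)=\Gamma(\frac13)^6/(2^{17/3}\pi^2)$ \cite{rwz}, we get $\alpha_*=12$.

\case{Sequences $\bs B$, $\bs E$, $\bs F$}
These have the form $C(n)=\sum_k\binom nk\lambda^{n-k}u_k$ with $\lambda=3,4,8$ \cite{zagier4}. The nonzero $u_k$ are, respectively,
\begin{equation*}
u_{3j}=(-1)^j\frac{(3j)!}{j!^3},\qquad u_{2j}=\binom{2j}j^2,\qquad u_j=(-1)^jC_{\bs A}(j).
\end{equation*}
Since $u_k=O(\lambda^k/k)$, we may integrate $F(-t)=\sum u_k(-t)^k(1+\lambda t)^{-k-1}$ termwise and obtain $C(-\frac12)=\sum_k\binom{-1/2}k\lambda^{-1/2-k}u_k$. For $\bs B$ and $\bs F$ these are the series evaluated in \cite[Theorem~2.2]{os}. For $\bs E$, the formulas of Clausen and Gauss give
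\begin{equation*}
C_{\bs E}(-\tfrac12)=\frac12\,\pFq32{\frac14,\frac12,\frac34}{1,1}{1}=\frac12\,\pFq21{\frac18,\frac38}{1}{1}^2=\frac{\Gamma(\frac18)^2\Gamma(\frac38)^2}{16\pi^3},
\end{equation*}
while $L(f_{\bs E},2)=\Gamma(\frac18)^2\Gamma(\frac38)^2/(192\pi)$ \cite{rwz}.

\case{Sequence $\bs D$}
The Clausen-type identity of \cite{ctyz} states that, with $X=z\Delta(z)/(1+z^2)^2$,
\begin{equation*}
(1+z^2)F(z)^2=\sum_{n\geq0}\binom{2n}nC(n)X^n=\frac1\pi\int_0^4\frac{F(sX)\,\md s}{\sqrt{s(4-s)}}.
\end{equation*}
The equality of the outer terms persists for $z=iu$ with $0<u<1$, where $X$ lies in the first quadrant. Multiply by $2\sqrt{-X}$, put $t=-sX$ and let $u\to1$, so that $X\to\infty$. After rotating the path of integration, we obtain
\begin{equation}\label{eq:D}
\frac1\pi\int_0^\infty t^{-1/2}F(-t+i0)\,\md t=2\sqrt{-11-2i}\;F(i)^2.
\end{equation}
The classical theory of level 5 (see \cite{cooperbook}) gives
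\begin{equation*}
F(z)^2=\Psi^{-1/2}\,\pFq32{\frac16,\frac12,\frac56}{1,1}{\frac{1728z^5\Delta(z)}{\Psi^3}},\qquad\Psi=1-12z+14z^2+12z^3+z^4.
\end{equation*}
For $z=iu$ we have $\Im\Psi<0$. With $w=u+1/u\geq2$, the squared modulus of the argument of the ${}_3F_2$ is $1728^2(w^2+121)/(w^4+112w^2+256)^3\leq1$. So the formula holds, with principal branches, up to $z=i$. There $\Psi=-12-24i$, the argument is $1$, and the ${}_3F_2$ equals $\sqrt3\,C_{\bs B}(-\frac12)$. Hence \eqref{eq:D} equals $(2-i)\,C_{\bs B}(-\frac12)$. Its real part is $16L(f_{\bs D},2)/\pi^2$, because $f_{\bs D}=f_{\bs B}$.
\end{proof}

\subsection{Properties of the interpolation}\label{sec:interpol}

Formula \eqref{eq:interpol} is modelled on Ramanujan's master theorem. Expanding $F$ near $t=0$ continues the integral meromorphically to $\Re x>-2/3$. Its only poles are at the integers $n\geq0$, with polar parts $(-1)^nC(n)/(n-x)$. The factor $-\sin(\pi x)/\pi$ turns these into the values $C(n)$. To see that \eqref{eq:rec} holds for $\Re x>1/3$, write the integral as the mean of two integrals along the rays $\arg t=\pm\pi/4$, and integrate $\mathcal LF=0$ by parts.

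Zagier's series $A(x)$ satisfies only an inhomogeneous version of \eqref{eq:rec} \cite{zagier-de}, so it differs from $C_{(\gamma)}(x)$. Nevertheless, \eqref{eq:zagier}, \eqref{eq:L} and \eqref{eq:twist8} show that $C_{(\gamma)}(-\frac12)=2A(-\frac12)$.

\begin{remark}\label{rk:twist}
Let $r=3$. The value $L(f_*^\chi,1)$ is nonzero, by the functional equation and the Euler product at $s=3$. By Shimura's theorem \cite{shimura}, $L(f_*^\chi,1)/\pi$ is a rational multiple of $L(f_*,2)/\pi^2$ whenever the latter is nonzero. In that case \eqref{eq:L} takes the exact shape of \eqref{eq:zagier}. For $(\epsilon)$, however, the form $G=f_{32}$ changes sign under the Fricke involution, as in the proof of Lemma~\ref{lem:G}. Hence $L(f_{32},2)=0$, whereas $C_{(\epsilon)}(-\frac12)\neq0$.
\end{remark}

\section{A cellular integral of weight 6}\label{sec:cellular}

McCarthy, Osburn and Straub \cite{mos} showed that the leading coefficients of one of Brown's cellular integrals on $\mathcal M_{0,8}$ are the values at nonnegative integers of
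\begin{equation*}
A_{\sigma_8}(x)=\sum_{\substack{k_1,k_2,k_3,k_4\geq0\\k_1+k_2=k_3+k_4}}\ \prod_{j=1}^4\binom x{k_j}\binom{x+k_j}{k_j}.
\end{equation*}
They also proved that these numbers satisfy \eqref{eq:AO} with the weight 6 newform $\eta_2^{12}$ in place of $f_8$. The series converges absolutely for all complex $x$, because $\binom xk\binom{x+k}k=O(1/k)$. A matching $L$-value evaluation was asked for in \cite[Section~4]{os}.

\begin{theorem}
We have
\begin{equation*}
A_{\sigma_8}(-\tfrac12)=\frac{32}{\pi^2}L(\eta_2^{12},2).
\end{equation*}
\end{theorem}

\begin{proof}
Let $\Phi(\lambda)={}_2F_1(\frac12,\frac12;1;\lambda)$. Parseval's formula for $\Phi^2$ gives
\begin{equation*}
A_{\sigma_8}(-\tfrac12)=\frac1\pi\int_0^\pi|\Phi(e^{i\vartheta})|^4\,\md\vartheta.
\end{equation*}
With theta functions of nome $e^{\pi i\tau}$, put $\lambda=\theta_2^4/\theta_3^4$. Then $\Phi(\lambda)=\theta_3^2$ and $\md\log\lambda=\pi i\,\theta_4^4\,\md\tau$. The upper half of the circle $|\lambda|=1$ corresponds to the arc of $|\tau-1|=1$ from $0$ to $1+i$. On this arc $-\bar\tau=\tau/(1-\tau)$, so that $\overline{\theta_3^4}=(\tau-1)^2\theta_2^4$. Since $\theta_2\theta_3\theta_4=2\eta^3$, we obtain
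\begin{equation*}
A_{\sigma_8}(-\tfrac12)=16\int_0^{1+i}(\tau-1)^2\eta^{12}\,\md\tau=8\int_0^2(\tau-1)^2\eta^{12}\,\md\tau.
\end{equation*}
The second equality uses the symmetry $\tau\mapsto2-\bar\tau$ and the fact that the value is real. As $\eta^{12}$ has period 2, the right-hand side equals
\begin{equation*}
8\int_0^{i\infty}\bigl((\tau-1)^2-(\tau+1)^2\bigr)\eta^{12}\,\md\tau=32\int_0^\infty u\,\eta(iu)^{12}\,\md u=\frac{32}{\pi^2}L(\eta_2^{12},2).\qedhere
\end{equation*}
\end{proof}

\section{Outlook}\label{sec:outlook}

We mention three problems left open. First, if $r=2$ and $p\mid\gamma_{p,*}$, then \eqref{eq:mod1} expresses $C_*(\frac{p-1}2)$ modulo $p^2$ through the derivative of $C_*(\frac{p-1}2;\ve)$ at $\ve=0$, but we have no closed formula for it. Second, in weight 4, Theorem~\ref{thm:L} involves one of the two periods of $f_*$. The examples in \cite{gz} and \cite{cz} suggest that a second solution of \eqref{eq:rec} gives the other period, and that the values at $x=\frac12$ give the quasiperiods. Third, our treatment of $s_7$ is hypergeometric, and it would be interesting to explain by an explicit correspondence why this sequence of level 7 leads to a form of level 16.

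\end{document}
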